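\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbf T}
\newcommand{\rrr}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Fusion tilings with prescribed dynamics]{Fusion tilings with
prescribed ergodic measures and topological eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B52 Secondary: 52C23, 37A15, 37A35}
\keywords{Fusion, finite local complexity, strictly ergodic model,
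dynamical spectrum, topological mixing}

\begin{abstract}
We determine which finite or countable families of ergodic $\R^d$-actions
occur as the ergodic measures of a strongly primitive, recognizable, van Hove
fusion tiling space with finite local complexity, and which groups can occur
at the same time as its topological eigenvalues. The only conditions are that
the actions be free, that their entropies have a finite maximum, and that the
group consist of eigenvalues common to all of the actions. When the group is
trivial, the space can be made topologically mixing. In particular, every free
ergodic $\R^d$-action of finite entropy, even one with pure point spectrum,
has a strictly ergodic and topologically mixing model by tilings of finite
local complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tiling space can be studied topologically, by asking which patches occur and
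where, or statistically, by asking how often they occur. For primitive
self-affine tilings the two views largely agree. There is one invariant
measure, and every measurable eigenfunction can be taken continuous
\cite{Sol}. Frank and Sadun \cite{FS} introduced fusion rules, whose hierarchy
may change from one level to the next, and showed that the agreement can then
break down. They described the invariant measures and the topological
eigenvalues in terms of the rule \cite[Theorems 3.4 and 4.1]{FS}, and they
proved two main existence results. There is a minimal fusion space with two
ergodic measures of different spectral types, and there is a planar fusion
space with pure point spectrum but no nonzero topological eigenvalue
\cite[Examples 4.9 and 6.3]{FS}. One would like to know how far the breakdown
can go.

For $\Z$-actions such questions have a long history. Jewett \cite{Jewett} and
Krieger \cite{Krieger} constructed strictly ergodic models of ergodic
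transformations, and Lehrer \cite{Lehrer} made the models topologically
mixing. Kornfeld and Ormes \cite{KO} realized any countable family of
aperiodic ergodic transformations in one minimal Cantor system; see also
\cite{Down}. The gap between continuous and measurable eigenvalues is studied
in \cite{BDM, DG, DFM}, and \cite{BCE} gives recent criteria for continuous
eigenvalues of subshifts. For flows there are the strictly ergodic models of
Denker and Eberlein \cite{DE}, the two-step coding of Rudolph \cite{Rud76},
and its topological counterpart by Burguet \cite{Burguet}.

Less is known in higher dimensions. Free ergodic $\Z^d$-actions have strictly
ergodic models \cite{Weiss, Rosenthal}, and Bellissard and Palmer \cite{BP}
adapted Krieger's construction to tilings by decorated cubes. However, the
suspension of a $\Z^d$-subshift always has $\Z^d$ among its topological
eigenvalues, so these results do not reach general $\R^d$-actions. Rudolph
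\cite{Rud88} and Kra, Quas and \c Sahin \cite{KQS} tiled the orbits of a free
$\R^d$-action by finitely many rectangles, and Bj\"orklund \cite{Bj} recently
showed that every free ergodic $\R^d$-action is isomorphic to a Delone point
process with strong rigidity properties. Those theorems are
measure-theoretic. They do not assert minimality or unique ergodicity, and
they do not control topological eigenvalues.

In this paper we replace the two existence results of \cite{FS} by a necessary
and sufficient condition, valid in every dimension. Take a finite or countable
family of ergodic $\R^d$-actions and a subgroup $\Lambda$ of $\R^d$. Theorem
\ref{main} says that some fusion space has exactly these ergodic measures and
exactly $\Lambda$ as its topological eigenvalues if and only if the actions
are free, their entropies have a finite maximum, and $\Lambda$ consists of
common eigenvalues. The rule satisfies all of the hypotheses of
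\cite[Theorems 3.4 and 4.1]{FS}, including finite local complexity. When
$\Lambda=\{0\}$ we get topological mixing, and not just topological weak
mixing. For $d\ge2$ the result seems to be new even for one action and without
the statement about eigenvalues. The same criterion fails for uncountable
families, as we explain in Section \ref{examples}.

The proof is a cutting and stacking construction. Rokhlin towers sit at
arbitrary real positions along an orbit, while finite local complexity allows
only finitely many relative positions of nearby tiles. As in
\cite{Rud76, Rud88}, we reconcile the two by moving the towers by summable
amounts. We make these moves by surrounding a block with terraces, each of
which shifts its interior by one fixed irrational vector. We then pack all of
the gaps, including those between terraces, with smaller blocks, in the spirit
of the quasi-tilings of Ornstein and Weiss \cite{OW}. The packing rules out
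unwanted invariant measures, yet leaves enough room to force mixing. The
coding uses Krieger's idea of writing missing information in reserved sites,
together with a counting argument of Katok \cite{Katok}.

\section{Definitions}

\subsection{Tilings and fusion rules}
We follow \cite{FS}, with translations as the only motions. A \emph{tiling
space} is a nonempty, closed, translation-invariant set $X$ of tilings of
$\R^d$ made from finitely many labelled prototiles. A vector $v$ acts by
$\T\mapsto\T-v$. Each prototile has a marked \emph{control point} in its
interior. The space is \emph{aperiodic} if none of its tilings has a nonzero
period.

\smallskip
\noindent{\bf Standing assumption (for the whole paper):} Tiling spaces have
finite local complexity (FLC). That is, they have finitely many patches of any
given diameter, up to translation.
\smallskip

A \emph{fusion rule} $\rrr$ gives a finite set of \emph{$n$-supertiles} for
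each $n\ge0$. The $0$-supertiles are the prototiles, and each
$(n+1)$-supertile is a connected union of $n$-supertiles with disjoint
interiors. Supertiles may carry labels \cite[footnote 1]{FS}; we use these
only to record their decompositions. The space $X_\rrr$ consists of the
tilings all of whose patches occur in supertiles, and $X^n_\rrr$ is the
analogous space of tilings by $n$-supertiles. The rule is \emph{strongly
primitive} if each $(n+1)$-supertile contains every $n$-supertile. It is
\emph{recognizable} if every subdivision map $X^{n+1}_\rrr\to X^n_\rrr$ is a
homeomorphism. It is \emph{van Hove} if for each $r$ the ratio
$\Vol((\partial A)^{+r})/\Vol(A)$ tends to $0$ as $n\to\infty$, uniformly over
$n$-supertiles $A$. Here $B^{+r}$ is the $r$-neighborhood of $B$.

\subsection{Actions, eigenvalues and entropy}
An \emph{action} $(Y,\nu)$ is a measure-preserving Borel action
$(y,v)\mapsto y+v$ of $\R^d$ on a standard probability space. It is
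\emph{free} if almost every point has trivial stabilizer. A vector $\alpha$ is
an \emph{eigenvalue} if $f(y+v)=e^{2\pi i\alpha\cdot v}f(y)$ for some nonzero
$f\in L^2(\nu)$. The eigenvalues of an ergodic action form a countable group
$E(\nu)$. For a minimal tiling space, $E_{\rm top}(X)$ is the group of vectors
that have a continuous eigenfunction. The space is \emph{topologically mixing}
if, for nonempty open sets $U$ and $V$, the set $U-v$ meets $V$ for all
sufficiently long $v$.

The \emph{entropy} $h(\nu)$ is that of the restriction of the action to
$\Z^d$. The restriction to $s\Z^d$ has entropy $s^dh(\nu)$
\cite{Conze, Feldman}.

\subsection{Notational conventions}
We use the supremum norm on $\R^d$, except when forming Voronoi cells and in
the proof of Proposition \ref{fusion}. Points of $\Z^d$ are called
\emph{sites}. We write $Q_L=[0,L)^d$ and $[L]=Q_L\cap\Z^d$. For a partition
$\xi$, we write $\xi^{[L]}$ for the partition that records the atom of $y+z$
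for every $z\in[L]$.

\section{The realization theorem}

Let $(Y_i,\nu_i)_{i\in I}$ be a nonempty family of ergodic actions, with
repetitions allowed, and let $\Lambda$ be a subgroup of $\R^d$. We say that a
minimal tiling space $X$ \emph{realizes} these data if
$E_{\rm top}(X)=\Lambda$ and the ergodic measures of $X$ can be listed without
repetition as $(\mu_i)_{i\in I}$, with $(X,\mu_i)$ measurably conjugate to
$(Y_i,\nu_i)$.

\begin{thm}\label{main}
Let $d\ge1$ and let $I$ be finite or countable. The following are equivalent.
\begin{enumerate}
\item[(a)] The data are realized by the space of a strongly primitive,
recognizable, van Hove fusion rule with FLC.
\item[(b)] The data are realized by a minimal, aperiodic tiling space with FLC.
\item[(c)] Every $(Y_i,\nu_i)$ is free, the entropies $h(\nu_i)$ have a finite
maximum, and $\Lambda\subset E(\nu_i)$ for every $i$.
\end{enumerate}
When these conditions hold, the prototiles can be taken from a dilate of one
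finite set of labelled convex polytopes that depends only on $d$. If
$\Lambda=\{0\}$, the space can also be taken topologically mixing.
\end{thm}

The space in (a) is minimal by \cite[Proposition 3.2]{FS}. A period $v\neq0$
of one of its tilings would be a period of the decomposition into
$n$-supertiles. This would force $A\subset(\partial A)^{+|v|}$ for each
supertile $A$ of that tiling, against the van Hove property. So (a) implies
(b). We show next that (b) implies both (a) and (c). Sections
\ref{towers}--\ref{dynamics} show that (c) implies (b), along with the last
two assertions.

\subsection{Minimal tiling spaces are fusion spaces}
The following is a version of the zooming-out construction of Bellissard,
Benedetti and Gambaudo \cite{BBG}.

\begin{prop}\label{fusion}
Every minimal, aperiodic tiling space $X$ is the space of a strongly
primitive, recognizable, van Hove fusion rule.
\end{prop}

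\begin{proof}
Suppose that a translation-equivariant local rule decomposes each $\T\in X$
into connected $n$-supertiles of diameter at most $D$. Let $R$ be large. By
aperiodicity and compactness, there is an $r$ such that distinct control
points less than $R$ apart have different patches of radius $r$. Go through
the finite list of these patches. For each one, mark all control points that
have this patch and are at distance at least $R$ from the points marked
earlier. The marked set is locally defined, $R$-separated and $2R$-dense.

Each of its Voronoi cells $V$ is convex and lies between concentric balls of
radii $R/2$ and $2R$. Let $V^-$ be the convex set of points at distance at
least $2D$ from the complement of $V$. Shrinking $V$ toward its center by the
factor $1-4D/R$ shows that every point of $V$ is within $8D$ of $V^-$.

Group together the $n$-supertiles that meet $V^-$. These groups are connected
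and have no supertile in common. Now proceed in rounds. In each round, every
ungrouped $n$-supertile that touches a grouped one joins its group, with ties
broken lexicographically by relative position. The number of rounds is at most
the number of $n$-supertiles that can meet a ball of radius $8D$. Each final
group $A$ is therefore connected and satisfies $V^-\subset A\subset V^{+D'}$,
with $D'$ independent of $R$. These groups are our $(n+1)$-supertiles. For $R$
large we have $\Vol((\partial A)^{+n})<\Vol(A)/(n+1)$, and by minimality each
$A$ contains every type of $n$-supertile.

The resulting rule $\rrr$ is strongly primitive and van Hove. Let $X^n$ be the
compact minimal space of decompositions of tilings of $X$ into $n$-supertiles.
Every supertile of higher level occurs as a patch of $X^n$, and every patch of
$X^n$ occurs in all supertiles of sufficiently high level. Hence
$X^n_\rrr=X^n$, and in particular $X_\rrr=X$. The local rules are continuous
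inverses of the subdivision maps.
\end{proof}

\subsection{Necessity of the conditions}

\begin{prop}
Condition {\rm(b)} implies condition {\rm(c)}.
\end{prop}

\begin{proof}
Freeness follows from aperiodicity. A continuous eigenfunction has constant
modulus by minimality, so it is an eigenfunction for every measure. It remains
to consider entropy.

Let $\xi_j$ be the partition of $X$ that records which dyadic cubes of side
$2^{-j}$ in $Q_1$ contain a control point, and of which tile types. A tiling
on the boundary of an atom has a control point on a hyperplane of the grid, so
these boundaries are null for every invariant measure $\mu$. The $\xi_j$
increase and their $\Z^d$-translates separate tilings, so
$h(\mu)=\lim_jh(\mu,\xi_j)$.

Any two control points are joined by a chain of control points that stays near
the segment between them and has bounded steps. By FLC these steps come from a
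finite set. So for some $j_0$, an atom of $\xi_{j_0}^{[L]}$ determines the
control points in $Q_L$, outside a collar of bounded width, up to a single
translation $u$ with $|u|\le1$. For fixed $j$, the dyadic cubes containing
these points change only when $u$ crosses one of $O(L^d)$ hyperplanes. Each
atom of $\xi_{j_0}^{[L]}$ therefore meets $e^{o(L^d)}$ atoms of $\xi_j^{[L]}$,
and
\[
h(\mu)=h(\mu,\xi_{j_0})=\inf_L L^{-d}H_\mu\bigl(\xi_{j_0}^{[L]}\bigr).
\]
Thus $h$ is finite and upper semicontinuous on the invariant measures. Being
affine, it attains its maximum at an extreme point.
\end{proof}

\section{Phases, cells and towers}\label{towers}

\noindent{\bf Standing assumptions for Sections
\ref{towers}--\ref{dynamics}:} Condition (c) holds, $I$ is an initial segment
of $\{0,1,2,\dots\}$, and $h_0$ is the largest of the numbers $h_i=h(\nu_i)$.
\smallskip

We may rescale all of the actions by a factor $s>0$, provided that we rescale
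the tiles back at the end. Choosing $s$ small and outside a countable set, we
arrange that $h_0\le1$ and that $E(\nu_i)\cap\Z^d=\{0\}$ for all $i$. Each
action is then ergodic under $\Z^d$, since the space of $\Z^d$-invariant
functions is spanned by eigenfunctions with eigenvalues in $\Z^d$. By
Varadarajan's theorem \cite{Var}, we may take $Y_i$ to be a compact metric
space with a continuous action. We call the metric $\rho$, and we put
$\omega_i(t)=\sup\{\rho(y,y+v):y\in Y_i,\ |v|\le t\}$, which tends to $0$ with
$t$.

\subsection{Phases}
List the elements of $\Lambda$ as $\lambda_1,\lambda_2,\dots$, with
repetitions if necessary. Let
$\iota(v)=(\lambda_j\cdot v)_j\in(\R/\Z)^{\N}$, and let $G$ be the closure of
$\iota(\R^d)$. The characters of $G$ correspond to the elements of $\Lambda$.
Since $\Lambda\cap\Z^d=\{0\}$, the group $\iota(\Z^d)$ is dense in $G$. Put
$\|g\|=\sum_jc_j\dist(g_j,\Z)$, with summable weights $c_j>0$ so small that
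$\|\iota(v)\|\le|v|$.

The arguments of eigenfunctions for the $\lambda_j$ give a map from $Y_i$ to
$(\R/\Z)^{\N}$. By ergodicity it takes values in one coset of $G$. Subtracting
a constant gives a Borel map $F$ from $Y_i$ to $G$ with
\[
F(y+v)=F(y)+\iota(v)
\]
on an invariant conull set, to which we restrict from now on. The map $F$
sends $\nu_i$ to Haar measure.

\subsection{Counting orbit segments}
In the next two lemmas $(Y,\nu)$ is one of our actions and $h$ is its entropy.
For a given $L$, call two points $y,y'$ \emph{$\delta$-close} if
$\rho(y+z,y'+z)\le\delta$ for all but at most $\delta L^d$ sites $z\in[L]$.
The first lemma says that a rough description of an orbit segment leaves few
possibilities for a precise one. Its proof follows
\cite[Theorem 1.1]{Katok}.

\begin{lem}\label{cells}
For each $\beta>0$ there is a $\delta=\delta(\beta)>0$ with the following
property. Given $\eps,\gamma>0$, for all large $L$ there is a Borel set $D$
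with $\nu(D)>1-\gamma$, and a partition of $D$ into Borel \emph{cells}, such
that:
\begin{enumerate}
\item $\rho(y+v,y'+v)\le\eps$ whenever $y,y'$ lie in one cell and $v\in Q_L$.
\item There are at most $e^{(h+\beta)L^d}$ cells, each of measure at most
$e^{-(h-\beta)L^d}$.
\item A subset of $D$ in which any two points are $\delta$-close meets at most
$e^{\beta L^d}$ cells.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=\beta/5$. Choose a finite partition $\xi$ with null boundaries and
$h(\nu,\xi)>h-\sigma$. Choose $\delta_0>0$ so that, for every $L$, at most
$e^{\sigma L^d}$ words in $\xi$ on $[L]$ differ from a given word in at most
$3\delta_0L^d$ sites. Choose $\delta\le\delta_0$ so that the set $N$ of points
within $\delta$ of an atom other than their own has measure less than
$\delta_0$.

Given $\eps$, refine $\xi$ to a finite partition $\zeta$ such that points in
one atom of $\zeta$ stay within $\eps$ of each other under all $v\in Q_1$. Let
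$D$ be the set of $y$ whose atoms in $\xi^{[L]}$ and in $\zeta^{[L]}$ have
measure between $e^{-(h+2\sigma)L^d}$ and $e^{-(h-2\sigma)L^d}$, and for which
$y+z\in N$ for at most $2\delta_0L^d$ sites $z\in[L]$. By the
Shannon--McMillan theorem \cite{OW83} and the ergodic theorem for $\Z^d$, we
have $\nu(D)\to1$. The cells are the nonempty intersections of $D$ with atoms
of $\zeta^{[L]}$. Statements (1) and (2) are immediate.

If $y,y'\in D$ are $\delta$-close, then their $\xi$-words differ in at most
$3\delta_0L^d$ sites. So a set as in (3) meets at most $e^{\sigma L^d}$ atoms
of $\xi^{[L]}$. Comparing measures, each of these contains at most
$e^{4\sigma L^d}$ cells.
\end{proof}

\subsection{Rokhlin towers}
We use Lind's Rokhlin lemma \cite{Lind}. For a free action, a cube $Q$ and
$\eta>0$, there is a Borel set $B$ such that $(b,v)\mapsto b+v$ is injective
on $B\times Q$ and $\nu(B+Q)>1-\eta$. On $B+Q$ the measure $\nu$ is the
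product of a measure on $B$ with Lebesgue measure.

\begin{lem}\label{tower}
Given $M,\eps>0$, there is a $\gamma>0$ such that the following holds for all
large $L$. If $D$ is Borel and $\nu(D)>1-\gamma$, then the set
$\Gamma=\{y\in D:\|F(y)\|<\eps\}$ has measure at least $\gamma$. Moreover,
$\Gamma$ contains a Borel set $C$ such that $(c,v)\mapsto c+v$ is injective on
$C\times[-M,L+M)^d$ and $\nu(C+Q_L)>1-\eps$.
\end{lem}

\begin{proof}
The first claim holds once $2\gamma\le\nu\{\|F\|<\eps\}$. Since translation on
$G$ is minimal, there is a $\kappa>0$ such that, for every $g\in G$, we have
$\|g+\iota(v)\|<\eps$ on at least a fraction $\kappa$ of every large cube.

Fix a small $t>0$. Take a tower $B+Q_\ell$ of measure more than $1-t$, with
$\ell=(1+2t)L$, and let $Z=[M,M+tL)^d$. For large $L$ we have
$Z+[-M,L+M)^d\subset Q_\ell$. Let $B'$ be the set of $b\in B$ for which
$\{v\in Z:b+v\in\Gamma\}$ has positive Lebesgue measure. If
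$b\in B\setminus B'$, then $b+v\notin D$ on a subset of $Z$ of measure at
least $\kappa(tL)^d$. Hence
\[
\nu\bigl((B\setminus B')+Q_\ell\bigr)\le\gamma(1+2t)^d/(\kappa t^d),
\]
which is less than $t$ for small $\gamma$. For $b\in B'$ choose $v(b)\in Z$
with $b+v(b)\in\Gamma$. This can be done in a Borel way because the sets of
choices have positive measure \cite[18.7]{Kechris}. The set
$C=\{b+v(b):b\in B'\}$ has the injectivity property, and
$\nu(C+Q_L)>(1-2t)(1+2t)^{-d}$. This exceeds $1-\eps$ for small $t$.
\end{proof}

\section{Construction of the blocks}\label{construction}

\subsection{Stepped lattices}
Fix $\theta\in\R^d$ with $|\theta|\le1/4$ and with
$1,\theta_1,\dots,\theta_d$ rationally independent. Our \emph{symbols} are the
digits $0,\dots,q-1$, where $q=2^{18}>e^{12}$, two brackets $\langle$ and
$\rangle$, and a star $\star$. A \emph{pattern} on a cube of sites gives each
site $m$ a symbol and an integer \emph{height} $\phi(m)$, with
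$|\phi(m)-\phi(m')|\le|m-m'|$. Adding a constant to $\phi$ does not change the
pattern. A \emph{configuration} is a pattern on all of $\Z^d$. If we record
the increments of $\phi$ in the coordinate directions, then the configurations
form a subshift on a finite alphabet.

The \emph{vertex} of the site $m$ is the point
\[
p(m)=m+\phi(m)\theta .
\]
The vertices of a configuration are $3/4$-separated. They are also $1$-dense:
extend $\phi$ to a $1$-Lipschitz function on $\R^d$, and solve
$u+\phi(u)\theta=x$ by the contraction principle. Label the Voronoi cell of
$p(m)$ with the symbol at $m$, the increments at $m$, and the position of
$p(m)$ in the cell. This gives an FLC tiling by convex polytopes, from a
finite set that depends only on $d$. Each tile is determined by the pattern
within a bounded distance of its site. Conversely, the tiling and a choice of
one tile determine the configuration.

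\subsection{Stencils and blocks}
Let $\delta_i$ be the function of Lemma \ref{cells} for $Y_i$. Choose a
decreasing sequence $(\eps_n)_{n\ge1}$ with
\begin{equation}\label{eps}
0<\eps_n\le4^{-n-1},\qquad
2\eps_n+\omega_i(2\eps_n)\le\delta_i(4^{-n-1})\quad(i\in I,\ i<n).
\end{equation}
By Kronecker's theorem and the density of $\iota(\Z^d)$, there are integers
$K_n$ such that:
\begin{enumerate}
\item[(K1)] For each $v\in\R^d$ there are $m\in\Z^d$ and $0\le j\le K_n$ with
$|m+j\theta-v|<\eps_n$.
\item[(K2)] For each $g\in G$, every cube of sites of side $K_n$ contains an
$m$ with $\|g+\iota(m)\|<\eps_n$.
\end{enumerate}
Starting from $L_0=1$, we will choose integers $L_n$ divisible by $4^n$ with
\begin{equation}\label{scales}
L_n\ge 2dM_n/\eps_n,\qquad\text{where}\quad
g_n=60L_{n-1},\quad M_n=(K_n+1)(g_n+1).
\end{equation}

For each $n\ge1$ we will construct a finite set of \emph{$n$-stencils}. An
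$n$-stencil is a pattern on $[L_n]$ whose symbols are missing at exactly
$4^{-n}L_n^d$ sites, called its \emph{holes}. An \emph{$n$-block} is the
result of writing arbitrary digits in the holes of an $n$-stencil. We fix one
$n$-block and call it $b_n$.

Each stencil comes with a family of subcubes called \emph{frames}, and each
frame has a level. The \emph{wall} of a frame is the set of its sites at
distance $1$ from its complement. There are two kinds of frames. A \emph{block
frame} of level $k$ has side $L_k$, and its smallest site is its
\emph{corner}. A \emph{terrace} of level $k$ is a cube of side at most $2L_k$
that surrounds a block frame of level $k$. The $n$-stencils will have the
following properties.

\begin{enumerate}
\item[(B1)] The cube $[L_n]$ is a block frame of level $n$, and all other
frames have lower level. Any two frames are nested or disjoint. The walls of
distinct frames of levels $j\le k$ are at distance at least $g_j$.
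\item[(B2)] The height of a site is the number of terraces containing it. A
block frame of level $k$ with corner $m$ has $\langle$ at $m$ and $\rangle$ at
$m+(L_k-1)e_1$, and there are no other brackets. Once the holes are filled,
every block frame of level $k$ carries a $k$-block.
\item[(B3)] For $k<n$, every cube of side $20L_k$ in $[L_n]$ that meets no
wall of level greater than $k$ contains a block frame of level $k$.
\item[(B4)] The corner $m$ of a block frame of level $k$ satisfies
$\|\iota(p(m))\|\le3\sum_{k\le j<n}\eps_j$.
\item[(B5)] Each $n$-block comes from only one stencil. If $n>1$, it contains
every $(n-1)$-block.
\item[(B6)] Each stencil has one \emph{owner} $i\in I$, with $i<n$. For each
such $i$ there are Borel sets $C_n^i\subset\Gamma_n^i\subset Y_i$ as in Lemma
\ref{tower}, for $(L,M,\eps)=(L_n,M_n,\eps_n)$, and a Borel map $s_n$ from
$\Gamma_n^i$ onto the stencils owned by $i$. If $s_n(y)=s_n(y')$, then
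$\rho(y+v,y'+v)\le\eps_n$ for all $v\in Q_{L_n}$.
\item[(B7)] At least $\exp\bigl((h_0-2\cdot4^{-n})L_n^d\bigr)$ stencils are
owned by $0$.
\end{enumerate}

\begin{lem}\label{blocks}
In an $n$-block, the occurrences of $k$-blocks are exactly the block frames of
level $k$. If $k<n$, then every subcube of side $60L_k$ contains one.
\end{lem}

\begin{proof}
By (B1) and (B2), the usual matching of brackets along a row pairs the two
brackets of each block frame. An occurrence of a $k$-block has a matched pair
at distance $L_k-1$, starting at its smallest site. So it is a block frame of
level $k$.

A cube of side $60L_k=g_{k+1}$ meets at most one wall of level greater than
$k$. In each coordinate direction it is crossed by at most one face of that
wall. It therefore has a subcube of side $20L_k$ that misses the wall, and
(B3) applies.
\end{proof}

\subsection{Filling the gaps}
An $(n+1)$-stencil on $[L]$ will be assembled from stencils and blocks of
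lower levels, called its \emph{children}. These occupy disjoint cubes and
bring their own frames with them. To place a child of level $k$ \emph{at $m$
with $j$ terraces}, where $0\le j\le K_k$, we put it on $m+[L_k]$ and declare
the neighborhoods of that cube of radii $g_k,2g_k,\dots,jg_k$ to be terraces
of level $k$. If no other terrace contains the child, then its corner vertex
is $m+j\theta$.

To place a child \emph{near} $v\in\R^d$, we choose $(m,j)$ as in (K1) by a
fixed Borel rule. Its frames and their $g_k$-neighborhoods then lie in the
\emph{plot} $v+[-M_k,L_k+M_k)^d$. A child of level $k$ is \emph{in phase} if
its corner vertex $p$ satisfies $\|\iota(p)\|<3\eps_k$.

\begin{lem}\label{fill}
Suppose that {\rm(B1)--(B7)} hold up to level $n$. Let children of level at
most $n$ be placed in $[L]$ so that {\rm(B1)} holds at level $n+1$. Suppose
that they are all in phase, and that all but at most two have level $n$. Then
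we can add copies of $b_1,\dots,b_n$ as further children so that {\rm(B1)},
{\rm(B3)} and {\rm(B4)} hold at level $n+1$.
\end{lem}

\begin{proof}
For $k=n,n-1,\dots,1$ in turn, add copies of $b_k$ without terraces for as
long as possible. Each new copy must be disjoint from the children already
present, must preserve (B1), and must be in phase. It may lie inside existing
terraces. Adding it does not change heights outside it, so all children remain
in phase. Property (B4) then follows from (B4) for the children.

To prove (B3), let $Z$ be a cube of side $20L_k$ that meets no wall of level
greater than $k$. If $Z$ meets a child of level greater than $k$, then it lies
inside that child, and we use (B3) there. Otherwise consider the moment when
we finish adding copies of $b_k$, and let $Z'$ be the concentric cube of side
$16L_k$. If $Z'$ meets a frame of level $k$, then $Z$ contains that frame, and
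hence a block frame of level $k$.

Suppose that $Z'$ meets no such frame. At this moment there are at most two
children of level less than $k$, and each has diameter less than $L_k$ with
its terraces included. The cube $Z'$ contains three cubes of side $3L_k$ that
are more than $L_k$ apart. One of the three therefore meets no child and no
wall, and the height is constant on it. Since $L_k+2g_k+K_k\le3L_k$, property
(K2) lets us put a copy of $b_k$ in this cube, in phase and at distance at
least $g_k$ from its complement. This contradicts the fact that no more copies
could be added.
\end{proof}

\subsection{The inductive step}\label{step}
Let $n\ge0$, and suppose that the levels up to $n$ have been constructed. Put
$\beta=4^{-n-1}$. The side $L=L_{n+1}$ is a multiple of $4^{n+1}$ that is
large enough for \eqref{scales} and for the finitely many estimates below.

\subsubsection{The fixed children}\label{fixed}
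Fix once and for all a sequence $(k_n,u_n)$ in which every element of
$\{1,2,\dots\}\times\Q^d$ occurs infinitely often. If $n\ge1$, we place one
copy of every $n$-block, without terraces and in phase.

Next let $(k,u)=(k_n,u_n)$. If $k\le n$, $|u|>3L_k$ and $\|\iota(u)\|<\eps_k$,
then we also place a \emph{pair} of copies of $b_k$. The first goes at a site
$m$ with $\|\iota(m)\|<\eps_k$, without terraces, and the second goes near
$m+u$. Both are in phase, and their walls are at least $g_k$ apart by
\eqref{scales}. We keep the $n$-blocks far from each other and from the pair.
All of these children and their $g_n$-neighborhoods fit in a cube $[w]$, where
$w$ does not depend on $L$.

\subsubsection{Arrangements and messages}
An \emph{arrangement} is a set of $n$-stencils, placed in phase in disjoint
plots inside $[w,L)^d$, whose cubes cover more than a fraction $1-2\eps_n$ of
$[L]$. We call these the \emph{principal} children. A \emph{message} is a
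string of $\beta L^d$ digits. An arrangement and a message give an
$(n+1)$-stencil as follows.

Place the fixed and the principal children, and apply Lemma \ref{fill}, making
all choices by a fixed rule. Define the heights and the outer brackets by
(B2). Write a star at $m-e_1$ for the corner $m$ of each principal child, and
write $0$ at the other sites outside the children. The principal children have
at least $(1-2\eps_n)4^{-n}L^d\ge2\beta L^d$ holes in all. In lexicographic
order, keep the first $\beta L^d$ as holes, write the message in the next
$\beta L^d$, and write $0$ in the rest. When $n=0$ there are no children and
only the empty arrangement. In that case we treat all sites except the two
brackets as the available holes.

Properties (B1)--(B4) hold, and the separation of the walls makes the height
$1$-Lipschitz. In any block made from this stencil, the brackets and stars
locate the principal children, and the heights give their numbers of terraces.
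By (B5) at level $n$ we recover their stencils, hence the arrangement, and
then the message. So (B5) holds at level $n+1$.

Since $q>e^{12}$, for large $L$ a message can record an index $i\le n$
together with a positive integer up to $\lceil e^{11\beta L^d}\rceil$.

\subsubsection{Coding the actions}
For each $i\in I$ with $i\le n$, take $\gamma$ from Lemma \ref{tower} for
$(M_{n+1},\eps_{n+1})$. Then take a set $D^i$ and its cells from Lemma
\ref{cells} for $(\beta,\eps_{n+1},\gamma/2)$. We will remove a set of measure
less than $\gamma/2$ from $D^i$, and let $C^i_{n+1}\subset\Gamma^i_{n+1}$ be
the sets that Lemma \ref{tower} then provides. We must assign to each
$y\in\Gamma^i_{n+1}$ an arrangement and a message that determine $i$ and the
cell of $y$.

\smallskip\noindent\emph{Case 1: $i<n$.}
Call $v\in\R^d$ a \emph{principal position} for $y$ if $y+v\in C_n^i$ and the
plot $v+[-M_n,L_n+M_n)^d$ lies in $[w,L)^d$. These plots are disjoint. For an
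$n$-stencil $s$, let $\pi(y,s)$ be $L_n^d/L^d$ times the number of principal
positions with $s_n(y+v)=s$. By the ergodic theorem, as $L\to\infty$ this
converges almost everywhere to
\[
\pi_i(s)=\nu_i\bigl(\{c\in C^i_n:s_n(c)=s\}+Q_{L_n}\bigr),
\]
and $\sum_s\pi_i(s)>1-\eps_n$. We keep only the points $y\in D^i$ with
\begin{equation}\label{good}
\sum_s|\pi(y,s)-\pi_i(s)|<\eps_n .
\end{equation}

For $y\in\Gamma^i_{n+1}$, place the stencil $s_n(y+v)$ near $v$ for every
principal position $v$. We have
$\|\iota(v)\|=\|F(y+v)-F(y)\|<2\eps_n$, so these children are in phase. By
\eqref{good} they form an arrangement.

Suppose that $y$ and $y'$ give the same arrangement. Corresponding principal
positions $v,v'$ then satisfy $|v-v'|<2\eps_n$ and $s_n(y+v)=s_n(y'+v')$. By
(B6),
\[
\rho(y+z,y'+z)\le\eps_n+\omega_i(2\eps_n)
\qquad\text{for all }z\in v+Q_{L_n}.
\]
The cubes $v+Q_{L_n}$ contain all but a fraction $2\eps_n$ of the sites of
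$[L]$. So $y$ and $y'$ are $\delta_i(\beta)$-close, by \eqref{eps}. By Lemma
\ref{cells}(3), the points with a given arrangement meet at most
$e^{\beta L^d}$ cells. The message of $y$ records $i$ and the place of the
cell of $y$ in this list.

\smallskip\noindent\emph{Case 2: $i=n$.}
Here $Y_n$ is being coded for the first time, and we remove nothing from
$D^n$. If $n=0$, there are at most $e^{5\beta L^d}$ cells, and the message
records $i$ and the cell.

If $n\ge1$, we make $Y_n$ imitate $Y_0$. Pack $[w,L)^d$ with a regular grid of
plots. In each plot, use (K2) to fix a corner at which a child without
terraces is in phase. If there are $P$ plots, then
$(1-2\eps_n)L^d<PL_n^d\le L^d$ for large $L$, by \eqref{scales}. Putting any
$n$-stencil owned by $0$ at each of these corners gives an arrangement. By
(B7), and since $h_0\le1$ and $\eps_n\le\beta$, the number of these
arrangements is at least
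\[
\exp\bigl((h_0-8\beta)PL_n^d\bigr)\ge e^{(h_0-10\beta)L^d}.
\]
There are at most $e^{(h_n+\beta)L^d}\le e^{(h_0+\beta)L^d}$ cells. This is
where we use the maximality of $h_0$. We can therefore assign to the cells
distinct pairs, each consisting of such an arrangement and a positive integer
up to $\lceil e^{11\beta L^d}\rceil$. The message records $i$ and this
integer.
\smallskip

In both cases $s_{n+1}(y)$ is the resulting stencil, and the $(n+1)$-stencils
are the values of these maps. A stencil determines its owner and the cell it
came from, so (B6) follows from Lemma \ref{cells}(1). The set
$\Gamma^0_{n+1}$ has measure at least $\gamma$, so it meets at least
$\gamma e^{(h_0-\beta)L^d}$ cells. This gives (B7) for large $L$ and completes
the induction.

\section{Dynamics of the tiling space}\label{dynamics}

Let $\Sigma$ be the set of configurations in which the pattern on every cube
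occurs in some block. Let $X$ be the space of all translates of their tilings.
Nesting each $b_n$ inside $b_{n+1}$ shows that $\Sigma$ is nonempty, since
$b_n$ lies at distance at least $g_n$ from the outer wall.

\subsection{Minimality and aperiodicity}
By (B5), any finite part of a configuration in $\Sigma$ occurs in blocks of
arbitrarily high level. So Lemma \ref{blocks} and (B1) apply to it. Every cube
of side $60L_k$ contains a $k$-block, and any two occurrences of blocks are
nested or disjoint. A pattern that occurs in an $n$-block occurs in every
$(n+1)$-block, and hence with bounded gaps. Thus $\Sigma$ and $X$ are minimal.

A period of a tiling gives a period $z\in\Z^d$ of its configuration. If
$z\ne0$ and $L_k>|z|$, then two distinct occurrences of $k$-blocks overlap,
which is impossible. Thus $X$ is aperiodic.

\subsection{Embedding the actions}

\begin{prop}\label{embed}
There are mutually singular invariant measures $\mu_i$ on $X$ such that
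$(X,\mu_i)$ is measurably conjugate to $(Y_i,\nu_i)$. In $\mu_i$-almost every
tiling, each site lies in an $n$-block owned by $i$ for all large $n$.
\end{prop}

\begin{proof}
Let $Y_i'$ be the set of $y\in Y_i$ with the following properties. For all
large $n$ we can write $y=c_n+t_n$ with $c_n\in C^i_n$ and $t_n\in Q_{L_n}$.
For all large $n$ the vector $v_n=t_{n+1}-t_n$ is a principal position for
$c_{n+1}$. Finally, $\dist(t_n,\partial Q_{L_n})\to\infty$. This set is
invariant. It is also conull, by the Borel--Cantelli lemma. Indeed, the points
of the $(n+1)$-st tower that lie over principal positions have measure at
least $(1-\eps_{n+1})(1-2\eps_n)$, and the points with
$\dist(t_n,\partial Q_{L_n})<n$ have measure at most $2dn/L_n$.

Let $y\in Y_i'$. For large $n$, the stencil $s_n(c_n)$ is a principal child of
$s_{n+1}(c_{n+1})$, with corner vertex $p_n$ satisfying $|p_n-v_n|<\eps_n$.
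Put the corner vertex of $s_n(c_n)$ at the point
\[
o_n=-t_n+\sum_{j\ge n}(p_j-v_j)
\]
of $\R^d$. Since $o_n-o_{n+1}=p_n$, these placements are consistent. By (B1)
the stencils exhaust the sites. Write $0$ in any hole that is never filled.
The result is a tiling $\Phi(y)\in X$. The map $\Phi$ is Borel, and
$\Phi(y+v)=\Phi(y)-v$.

Suppose that $\Phi(y)=\Phi(y')$, with $y\in Y_i'$ and $y'\in Y'_{i'}$. For
large $n$, the $n$-blocks coming from $y$ and from $y'$ share a site, so they
coincide. Hence $s_n(c_n)=s_n(c_n')$ and $o_n=o_n'$. It follows that $i=i'$,
that $|t_n-t_n'|\le2\sum_{j\ge n}\eps_j$, and by (B6) that
\[
\rho(y,y')\le\eps_n+\omega_i(|t_n-t'_n|)\longrightarrow0 .
\]
So $\Phi$ is injective on the disjoint union of the $Y_i'$, and is therefore a
Borel isomorphism onto its image. Take $\mu_i=\Phi_*\nu_i$.
\end{proof}

\subsection{Invariant measures}

\begin{prop}\label{measures}
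The $\mu_i$ are the only ergodic measures on $X$.
\end{prop}

\begin{proof}
We identify $\Sigma$ with the set of tilings in $X$ that have a vertex at the
origin. An invariant measure $\mu$ on $X$ gives a shift-invariant probability
measure $\hat\mu$ on $\Sigma$, namely its patch frequencies divided by the
density of vertices. The measure $\hat\mu$ determines $\mu$, and an invariant
subset of $\Sigma$ is $\hat\mu$-null exactly when the union of its
$\R^d$-orbits is $\mu$-null; see \cite[Section 3.3]{FS} and \cite{BBG}. In
particular, $\hat\mu$ is ergodic when $\mu$ is.

Fix a pattern $W$ on a cube of side $r$. Implied constants below depend only
on $r$ and $d$. For a block $b$, let $\fr(b)$ be the number of occurrences of
$W$ in $b$ divided by the number of sites of $b$.

\begin{lem}\label{freq}
There are invariant measures $m_i$ on $\Sigma$, not depending on $W$, such
that $\fr(b)=m_i(W)+O(4^{-n})$ for every $n$-block $b$ owned by $i$. Moreover,
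$m_i(W)=m_0(W)+O(4^{-i})$.
\end{lem}

\begin{proof}[Proof of lemma]
Let $b$ be an $(n+1)$-block, and let $\pi_b(s)$ be the fraction of its sites
covered by principal children with stencil $s$. Let $s^\circ$ be $s$ with
zeros in its holes. Then
\[
\fr(b)=\sum_s\pi_b(s)\fr(s^\circ)+O(4^{-n}).
\]
Indeed, the sites outside the principal children contribute at most $2\eps_n$,
the occurrences that overhang a principal child contribute at most $dr/L_n$,
and the holes contribute at most $r^d4^{-n}$.

Let $J_n^i$ be the convex hull of the values of $\fr$ on the $n$-blocks owned
by $i$. If $i<n$, then $J^i_{n+1}$ lies within $O(4^{-n})$ of $J^i_n$, and by
\eqref{good} it has length $O(4^{-n})$. So $J_n^i$ converges to a point
$m_i(W)$, and it lies within $O(4^{-n})$ of that point for $n\ge i+2$.

For $i\ge2$, Case 2 of the construction puts the first interval $J^i_{i+1}$
within $O(4^{-i})$ of $J^0_i$, and hence of $m_0(W)$. Since $m_i(W)$ is within
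$O(4^{-i})$ of $J^i_{i+1}$, both estimates follow. The first intervals for
$i\le1$ are absorbed in the constants. Finally, as limits of frequencies on
growing cubes, the numbers $m_i(W)$ define an invariant probability measure on
$\Sigma$.
\end{proof}

Next we show that blocks of high level cover almost everything. Fix a
configuration in $\Sigma$ and levels $k\le N$. Let $V_j$ be the set of sites
that lie in no block with level in $[j,N]$, so that $V_{N+1}=\Z^d$. Let $a_j$
be the upper density of $V_j$.

Divide $\Z^d$ into a grid of cubes of side $60L_j$. Each of them contains a
$j$-block, which fills a fraction $60^{-d}$ of it. A grid cube that meets both
$V_{j+1}$ and its complement lies within $60L_j$ of the wall of a block that
is maximal among those with level in $[j+1,N]$. Those blocks are disjoint, so
such grid cubes have density $O(L_j/L_{j+1})=O(4^{-j})$. Hence
$a_j\le(1-60^{-d})a_{j+1}+O(4^{-j})$, and
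\begin{equation}\label{cover}
a_k\le(1-60^{-d})^{N-k+1}+O(4^{-k}).
\end{equation}

Now let $m$ be any invariant measure on $\Sigma$. Let $P_i$ be the probability
that the origin lies in a block with level in $[k,N]$, and that the largest
such block is owned by $i$. Given that block, the position of the origin in it
is uniformly distributed, by invariance. Lemma \ref{freq} therefore gives
\begin{equation}\label{mix}
\Bigl|m(W)-\sum_iP_i\,m_i(W)\Bigr|\le\Bigl(1-\sum_iP_i\Bigr)+O(4^{-k}).
\end{equation}
Take $N=2k$ and let $k\to\infty$. By \eqref{cover} the right side tends to
$0$, so $m$ lies in the closed convex hull of the $m_i$. The set $\{m_i\}$ is
compact, since it is either finite or converges to $m_0$. By Milman's theorem
it contains every extreme point of its closed convex hull. So every ergodic
measure on $\Sigma$ is one of the $m_i$.

Finally, apply \eqref{mix} to $m=\hat\mu_i$ with $k=N\to\infty$. By
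Proposition \ref{embed} we have $P_i\to1$, so $\hat\mu_i=m_i$. If $\mu$ is
ergodic on $X$, then $\hat\mu=\hat\mu_i$ for some $i$, and so $\mu=\mu_i$.
\end{proof}

\subsection{Topological eigenvalues and mixing}
The pairs of Section \ref{fixed} provide all the return vectors that are
compatible with $\Lambda$.

\begin{lem}\label{pairs}
If $|v|>3L_k$ and $\|\iota(v)\|<\eps_k$, then some tiling in $X$ contains two
copies of $b_k$ whose corner vertices differ by a vector within $2\eps_k$ of
$v$.
\end{lem}

\begin{proof}
The two conditions are open, so they hold for some $u\in\Q^d$ within $\eps_k$
of $v$. For some $n\ge k$ we have $(k_n,u_n)=(k,u)$. Every $(n+1)$-block then
contains the required pair.
\end{proof}

\begin{prop}\label{eig}
We have $E_{\rm top}(X)=\Lambda$. If $\Lambda=\{0\}$, then $X$ is
topologically mixing.
\end{prop}

\begin{proof}
Let $p$ and $p'$ be corner vertices of blocks of level at least $k$ in a
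tiling $\T$. The two blocks occur together in a larger block, so Lemma
\ref{blocks} and (B4) give $\|\iota(p-p')\|\le6\sum_{j\ge k}\eps_j$. Thus, if
$p_k$ is the corner vertex of any $k$-block in $\T$, then the limit
$\Psi(\T)=-\lim_k\iota(p_k)$ exists and is independent of the choices. Tilings
close to $\T$ contain the same $k$-block at nearly the same place, so $\Psi$
is continuous. Since $\Psi(\T-v)=\Psi(\T)+\iota(v)$, the $j$-th coordinate of
$\Psi$ gives a continuous eigenfunction for $\lambda_j$. Hence
$\Lambda\subset E_{\rm top}(X)$.

Now let $\alpha\notin\Lambda$, and let $H$ be the closure of
$\{(\iota(v),\alpha\cdot v)\}$ in $G\times\R/\Z$. If $H$ met
$\{0\}\times\R/\Z$ trivially, then it would be the graph of a character of
$G$, and $\alpha$ would lie in $\Lambda$. So the intersection is a nontrivial
subgroup, and it contains a point $(0,t)$ with $\dist(t,\Z)\ge1/3$. By
minimality of translation on $H$, for each $k$ there are arbitrarily long $v$
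with $\|\iota(v)\|<\eps_k$ and $\dist(\alpha\cdot v,\Z)>1/4$.

For large $k$, Lemma \ref{pairs} then gives two copies of $b_k$ whose
displacement $v_k$ satisfies $\dist(\alpha\cdot v_k,\Z)>1/5$. Putting the
origin at the middle of the first copy, we get tilings $\T_k$ and $\T_k-v_k$
that agree on balls whose radii tend to infinity. A continuous eigenfunction
for $\alpha$ would be uniformly continuous and of constant modulus, and would
force $e^{2\pi i\alpha\cdot v_k}\to1$. So $\alpha\notin E_{\rm top}(X)$.

Finally suppose that $\Lambda=\{0\}$, so that $\iota=0$. Let $U$ and $V$ be
nonempty and open. There are patches $P,P'$ and an $\eta>0$ such that $U$
contains every tiling containing $P$, and $V$ contains every tiling containing
$P'+e$ for some $|e|<\eta$. Choose $k$ so that $2\eps_k<\eta$ and so that the
tiles of $b_k$, with its corner vertex at the origin, include translates $P+a$
and $P'+a'$. For every sufficiently long $v$, Lemma \ref{pairs} applies to
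$v+a-a'$. It gives a tiling $\T$ that contains $P$ and $P'+v+e$, with
$|e|<\eta$. Then $\T\in U$ and $\T-v\in V$.
\end{proof}

Propositions \ref{embed}, \ref{measures} and \ref{eig} show that $X$ realizes
the data. This completes the proof of Theorem \ref{main}.

\section{Consequences and examples}\label{examples}

Taking one action and $\Lambda=\{0\}$ gives an analog of the theorems of
Jewett, Krieger and Lehrer for tilings.

\begin{cor}
An ergodic $\R^d$-action is measurably conjugate to a strictly ergodic,
aperiodic FLC tiling space if and only if it is free and has finite entropy.
The space can always be taken topologically mixing.
\end{cor}

\begin{ex}{\em Pure point spectrum with any topological part.}
Let $E$ be a countable dense subgroup of $\R^d$. Translation on the dual group
of $E$ is free and ergodic, and it has zero entropy and pure point spectrum
$E$. So for every subgroup $\Lambda$ of $E$ there is a strictly ergodic fusion
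space with pure point spectrum $E$ and topological eigenvalues $\Lambda$. In
particular, the scrambled Fibonacci spaces of \cite{FS} are measurably
conjugate to fusion spaces that are topologically mixing.
\end{ex}

\begin{ex}{\em Three spectral types in one mixing space.}
Let $Y_0$ be as in the previous example. Let $Y_1$ be a free, weakly mixing
action of zero entropy, such as a product of $d$ horocycle flows, and let
$Y_2=Y_0\times Y_1$. Theorem \ref{main} gives a minimal, topologically mixing
fusion space with exactly three ergodic measures, having pure point,
continuous and mixed spectrum respectively. This space shows both of the
phenomena of \cite{FS} at once, in any dimension.
\end{ex}

\begin{ex}{\em The entropy condition.}
Consider suspensions of Bernoulli $\Z^d$-shifts with entropies $1-1/n$, for
$n\ge2$. This family cannot be realized, although every finite subfamily can.
It becomes realizable when we add any free ergodic action of entropy $1$.
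There is no such obstruction for general minimal Cantor systems \cite{KO}.
\end{ex}

Kellendonk and Sadun \cite{KS} proved that a repetitive FLC Delone set is
topologically conjugate to a Meyer set if and only if it has $d$ linearly
independent topological eigenvalues. We can pass from tilings to Delone sets
by replacing each control point with a small cluster that encodes its tile,
and back by taking Voronoi cells. Theorem \ref{main} with $\Lambda=E(\nu)$
therefore gives the following.

\begin{cor}
An ergodic $\R^d$-action is measurably conjugate to the hull of a repetitive,
aperiodic, uniquely ergodic Meyer set if and only if it is free, it has finite
entropy, and its eigenvalues span $\R^d$.
\end{cor}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Condition (c) is not sufficient for any uncountable cardinality of $I$.
The ergodic measures of a tiling space form a Polish space, so an uncountable
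$I$ must have the cardinality $\mathfrak c$ of the continuum. There are only
$\mathfrak c$ tiling spaces, but there are $2^{\mathfrak c}$ different
families of $\mathfrak c$ pairwise non-conjugate free actions with pure point
spectrum. We do not characterize the uncountable families that do occur.
\item When $I$ is infinite, the construction produces one particular simplex
of invariant measures, in which $\mu_i\to\mu_0$. We have not tried to
prescribe its topology.
\item The examples of \cite{FS} have a bounded number of supertile types at
each level, and our construction gives no such bound. We do not know which
data can be realized under that restriction.
\end{enumerate}

\end{document}
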